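# A one-limit Galerkin proof of existence for a fluid–shell system with Navier slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mîndrilă and Roy proved that a three-dimensional viscous incompressible fluid, coupled by Navier slip to an undamped cylindrical shell, has a weak solution until the shell touches itself. We give a short proof that solves one system of ordinary differential equations and passes to one limit. It needs no decoupling, linearization or fixed-point theorem. The main device is a change of variables that smooths the displacement inside the fluid. One further step covers nonlinear Koiter shells.

## 1. The theorem

### Setting

We use cylindrical coordinates and normalize the physical constants as in [MR]. Put $y=(\theta,z)\in\omega=(\mathbb R/2\pi\mathbb Z)\times(0,L)$, $S=\mathbb R^2\times(0,L)$ and $V=H^2_0(\omega)$. Nothing below changes if the shell is also clamped along $\theta=0$. For a displacement $\eta\in V$ let
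$$h=R+\eta,\qquad \Omega_\eta=\{x\in S:r<h(y)\},\qquad N=he_r-\partial_\theta h\,e_\theta-h\,\partial_zh\,e_z .$$
Then $N$ is an outer normal to the wall $r=h$, whose area element is $|N|\,dy$. We write $q_\Gamma(y)$ for the trace (radial limit) of $q$ on the wall, and $\mathbb Dq$ for its symmetric gradient. The *ends* are the discs at $z=0$ and $z=L$.

A pair $(q,\xi)$ with $q\in W^{1,s}(\Omega_\eta)$ for some $s>1$ is *admissible* if
$$\operatorname{div}q=0,\qquad q\times e_z=0\ \text{ on the ends},\qquad q_\Gamma\cdot N=h\xi .$$
The last condition says that $q_\Gamma-\xi e_r$ is tangent to the wall.

Fields on $\Omega_\eta$ are extended by zero. Let $\mathcal H=L^2(S)^3\times L^2(\omega)$, with product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The space $H_\eta\subset\mathcal H$ of compatible velocities consists of the pairs with $q=0$ outside $\Omega_\eta$ and
$$\int_{\Omega_\eta}q\cdot\nabla p=\int_\omega h\xi\,p_\Gamma\qquad\text{for all }p\in C_c^\infty(S).$$
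This is the weak form of $\operatorname{div}q=0$ and $q_\Gamma\cdot N=h\xi$.

The elastic energy is $K(\eta)=\frac12\int_\omega|\nabla^2\eta|^2$, or the Koiter energy of Section 5. The slip length is $\alpha>0$. The pressures $P=(P_{in},P_{out})$ act through
$$F(q)=P_{in}\int_{z=0}q_z-P_{out}\int_{z=L}q_z .$$
For $U=(u,\partial_t\eta)$ and $Q=(q,\xi)$, the weak formulation of [MR] is
$$\frac d{dt}\langle U,Q\rangle+K'(\eta)\xi=\Phi(U;Q),\tag{1}$$
where
$$\begin{aligned}\Phi(U;Q)={}&\int_{\Omega_\eta}\Big[u\cdot\partial_tq-\mathbb Du:\mathbb Dq-\tfrac12(u\cdot\nabla)u\cdot q+\tfrac12(u\cdot\nabla)q\cdot u\Big]+F(q)\\&+\int_\omega\Big[\partial_t\eta\,\partial_t\xi+\tfrac12(u_\Gamma\cdot q_\Gamma)\,h\,\partial_t\eta-\tfrac{|N|}\alpha(u_\Gamma-\partial_t\eta\,e_r)\cdot(q_\Gamma-\xi e_r)\Big].\end{aligned}$$
The energy and the dissipation are
$$E=\tfrac12\|U\|^2+K(\eta),\qquad \mathcal D=\int_{\Omega_\eta}|\mathbb Du|^2+\frac1\alpha\int_\omega|u_\Gamma-\partial_t\eta\,e_r|^2|N| .$$

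Write $L^pX$ for $L^p(0,T;X)$, also on moving domains. A *test pair* is a pair $(q,\xi)$, admissible for a.e. $t$, such that
$$\xi\in\Xi:=H^1L^2\cap L^2V,\qquad q\in L^\infty L^2,\qquad \partial_tq\in L^2L^{3/2},$$
$$\nabla q\in L^aL^b\quad\text{for some }a,b>2\text{ with }\tfrac2a+\tfrac3b<2.\tag{2}$$

Condition (2) needs a comment. In [MR] the test pairs are introduced with $\mathbb Dq,\partial_tq\in L^2L^2$, and $q$ is then taken smooth in space in the limit passage (§4.4 there). Some extra regularity must be understood, because for the spaces as introduced the convective term need not be integrable in time; see the Appendix. Condition (2) makes this precise. It is the open range in which Hölder's inequality controls that term, and it includes $\nabla q\in L^pL^p$ for every $p>5/2$. We make no claim for pairs outside it.

**Theorem** ([MR, Theorems 2.1 and 2.2]). *Let $P\in L^2(0,\infty)$, let $\eta_0\in V$ with $\min(R+\eta_0)>0$, and let $U_0=(u_0,\eta_1)\in H_{\eta_0}$. There are $T_*\in(0,\infty]$ and $(u,\eta)$ on $[0,T_*)$, with $h>0$, $\eta(0)=\eta_0$ and $U(0)=U_0$, such that the following hold for every $T<T_*$.*

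*(a) We have $\eta\in L^\infty V\cap W^{1,\infty}L^2$ and $\nabla u\in L^2L^s$ for all $s<2$. The pair $U(t)\in H_{\eta(t)}$ is weakly continuous in $\mathcal H$ and is admissible for a.e. $t$.*

*(b) For every test pair and every $t\le T$, equation (1) holds integrated over $[0,t]$.*

*(c) For every $t\le T$, $\;E(t)+\int_0^t\mathcal D\le E(0)+\int_0^tF(u)$.*

*Either $T_*=\infty$, or $\min_\omega h(t)\to0$ as $t\uparrow T_*$.*

By (5) below, Young's inequality and Lemma 1, part (c) gives the energy estimate of [MR] in its homogeneous form:
$$\sup_{[0,T]}E+\int_0^T\mathcal D+\|\nabla u\|_{L^2L^s}^2\le C\big(E(0)+\|P\|_{L^2}^2\big),\qquad s<2.$$
For the first two terms, $C$ depends only on $L$, $T$ and $\sup_t\|h\|_{L^2}$. For the third it also involves the Korn constant.

### Previous work and what is new

Without slip, weak solutions were constructed in [CDEG] for damped plates, in [LR] for linear shells and in [MS] for nonlinear shells. With slip, there are results in two dimensions [MC, TW], for strong solutions [DT] and for viscoelastic bulk solids [CKS].

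The only proof of the theorem known to me is that of [MR]. It decouples, linearizes and regularizes the problem, solves the linear problem by a Galerkin limit, applies the Kakutani–Glicksberg–Fan theorem, and removes the regularization. It uses two extension operators, a four-part compactness argument, and strong convergence of $\nabla^2\eta$ even for the linear shell. For time-periodic plates without slip, [M] uses a single Leray–Schauder fixed point at the Galerkin level instead of the set-valued one.

The proof given here is new, and is simpler in three ways.

1. **One approximation.** The Galerkin basis moves with the unknown shell. The fully coupled approximate problem is then an ODE with the exact energy identity.
2. **A smoothing change of variables.** Our flattening map is compact in $W^{2,s}$ for $s<3$, and its time derivative is as regular as the fluid velocity. The terms it creates in $\partial_tq$ are estimated just like the convective term. The linear shell needs no strong convergence of $\nabla^2\eta$.
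3. **Compactness at fixed times.** The velocities converge weakly at every time. Rellich's theorem and Chebyshev's inequality make the convergence strong.

Several ingredients are borrowed ideas. Piola-transformed bases appear in [CDEG, LR]. The smoothing map uses Gagliardo's lifting [G], in the spirit of the regularizing diffeomorphisms of [La]. The compactness step adapts Hopf's argument [H]. Lemma 1 is known in related settings [ADL, Le], and we prove it by the method of [KO]. Only textbook results are used without proof.

## 2. Geometry

Fix $\delta,M>0$ and let
$$\mathcal G=\{\eta\in V:\ h\ge\delta,\ \|\eta\|_{H^2}\le M\}.$$
We give $\mathcal G$ the topology of uniform convergence, in which it is compact. Constants are uniform over $\mathcal G$. An exponent $p-$ means "every exponent below $p$", and $p+$ means "some exponent above $p$".

We extend functions on $\omega$ evenly and $2L$-periodically in $z$. Because the shell is clamped, $h$ is then bounded in $H^2$ of the torus, hence in $C^{0,\beta}$ for all $\beta<1$. To *reflect* a vector field means to extend $q_z$ evenly and $q_1,q_2$ oddly.

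**Lemma 1 (Korn).** *If $\eta\in\mathcal G$ and $(u,\xi)$ is admissible, then $\|\nabla u\|_{L^s}\le C_s(\|u\|_{L^2}+\|\mathbb Du\|_{L^2})$ for $s<2$.*

*Proof.* Let $k=\|u\|_2+\|\mathbb Du\|_2<\infty$. Reflect $u$ to the periodic tube $\mathcal O=\{r<h\}$; the end conditions prevent jumps. Let $w\in H_0^1(\mathcal O)$ solve $\Delta w=\Delta u=2\operatorname{div}\mathbb Du$. Then $\|w\|_{H^1}\le Ck$, and $v=u-w$ is harmonic.

Let $d$ be the distance to $\partial\mathcal O$. Harmonic functions satisfy $\|d\nabla f\|_2\le2\|f\|_2$, as one sees by testing with $(d-\epsilon)_+^2f$. Apply this to $v$ and $\mathbb Dv$, and use
$$\partial_j\partial_lv_i=\partial_j(\mathbb Dv)_{il}+\partial_l(\mathbb Dv)_{ij}-\partial_i(\mathbb Dv)_{jl}.$$
We get $\|d\nabla v\|_2+\|d\nabla^2v\|_2\le Ck$. This bounds $\nabla v$ in $L^2(\{r<\delta/2\})$.

Hölder continuity of $h$ gives $d\ge c(h-r)^{1/\beta}$. For $\delta/4<r_0<\delta/2<r<h$, Cauchy–Schwarz along a ray therefore yields
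$$|\nabla v(r,y)|\le|\nabla v(r_0,y)|+C(h-r)^{\frac12-\frac1\beta}\Big(\int_{\delta/4}^hd^2|\nabla^2v|^2\,dr'\Big)^{1/2}.$$
Choose $\beta<1$ with $s(\frac1\beta-\frac12)<1$, average over $r_0$, and take $L^s$ norms. ∎

Our reference domain is the thin cylinder $\Omega=\{x\in S:r<\delta\}$. Let $\chi(r)$ be smooth and nondecreasing, equal to $0$ for $r\le\delta/4$ and to $1$ for $r\ge\delta/2$. Let $m\ge0$ be a radial mollifier supported in the unit disc. Define
$$(\mathcal Lf)(r,y)=\chi(r)\int m(\zeta)f\big(y+\kappa(\delta-r)\zeta\big)\,d\zeta,$$
$$\ell=\mathcal L(h-\delta)\ge0,\qquad\psi(x)=x+\ell(x)e_r,\qquad J=\det\nabla\psi .$$

**Lemma 2.** *For a small $\kappa>0$, depending only on $\mathcal G$, the following hold.*

*(i) $\mathcal L$ is bounded from $L^2(\omega)$ to $L^2(\Omega)$, and from $W^{1-1/s,s}(\omega)$ to $W^{1,s}(\Omega)$ for $1<s<\infty$.*

*(ii) The map $\eta\mapsto\psi$ is continuous from $\mathcal G$ to $W^{2,3-}(\Omega)$.*

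*(iii) $\psi$ is a smooth diffeomorphism of the open set $\Omega$ onto $\Omega_\eta$, with $\frac12\le J\le C$. On the ends, $\partial_z\psi=e_z$.*

*Proof.* (i) Let $f_\epsilon(y)=\int k(\zeta)f(y+\epsilon\zeta)\,d\zeta$, where $k$ is any smooth kernel supported in the unit disc. The $L^2$ bound is clear. The first derivatives of $f_\epsilon$ vanish when $f$ is constant, so Jensen's inequality gives
$$|\nabla_{y,\epsilon}f_\epsilon(y)|^s\le C\epsilon^{-s-2}\int_{|\zeta|<\epsilon}|f(y+\zeta)-f(y)|^s\,d\zeta .$$
The integral of this in $y$ and $\epsilon$ is at most $C\iint|f(y+\zeta)-f(y)|^s|\zeta|^{-s-1}$, which is controlled by $\|f\|_{W^{1-1/s,s}}^s$.

(ii) The gradient of $\ell$ is a combination, with smooth coefficients, of such averages of $h-\delta$ and $\nabla h$. In two dimensions $H^1$ embeds compactly in $W^{1-1/s,s}$ for $s<3$. Apply the estimate just proved.

(iii) Take $k=m$. Since $\int m(\zeta)\zeta\,d\zeta=0$, every constant vector $c$ satisfies
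$$\partial_\epsilon h_\epsilon(y)=\int m(\zeta)\,\zeta\cdot\big(\nabla h(y+\epsilon\zeta)-c\big)\,d\zeta .$$
Poincaré's inequality on a disc gives
$$|\partial_\epsilon h_\epsilon(y)|\le C\|\nabla^2h\|_{L^2(B_\epsilon(y))}\le CM\qquad(\epsilon\le1).$$
Now $\partial_r\ell=\chi'(h_\epsilon-\delta)-\kappa\chi\,\partial_\epsilon h_\epsilon$ with $\epsilon=\kappa(\delta-r)$, and the first term is nonnegative. So $-\frac12\le\partial_r\ell\le C$ for small $\kappa$.

Thus $\psi$ maps each radial segment $[0,\delta)$ increasingly onto $[0,h)$, and $J=(1+\partial_r\ell)(1+\ell/r)$ has the stated bounds. Finally, $\ell$ is smooth for $r<\delta$ and is even about both ends. ∎

### The Piola transform

For a field $q$ on $\Omega_\eta$ put
$$\tilde q=q\circ\psi,\qquad \hat q=B^{-1}\tilde q,\qquad B=J^{-1}\nabla\psi .$$
Call any polynomial in $\nabla\psi$ and $1/J$ a *coefficient*. The entries of $B^{\pm1}$ and $(\nabla\psi)^{-1}$ are examples. By Lemma 2, coefficients depend continuously on $\eta\in\mathcal G$ in $W^{1,3-}\subset L^{\infty-}$.

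We have $\widetilde{\nabla q}=\nabla\tilde q\,(\nabla\psi)^{-1}$. By the Hölder and Sobolev inequalities, passing from any one of $q,\tilde q,\hat q$ to another is therefore bounded
$$L^s\to L^{s-}\quad\text{and}\quad W^{1,s}\to W^{1,s-}\qquad(1<s\le3).\tag{3}$$

Piola's identity gives $\operatorname{div}\hat q=J\,\widetilde{\operatorname{div}q}$. Also $r\operatorname{cof}(\nabla\psi)e_r=\partial_\theta\psi\times\partial_z\psi$, which equals $N$ at $r=\delta$. With Lemma 2(iii), this shows that admissibility is equivalent to
$$\operatorname{div}\hat q=0,\qquad\hat q\times e_z=0\ \text{ on the ends},\qquad\delta\,\hat q\cdot e_r=h\xi\ \text{ at }r=\delta.\tag{4}$$

For an admissible pair and smooth $p$, the divergence theorem on $\Omega$ gives
$$\int_{\Omega_\eta}q\cdot\nabla p=\int_\Omega\hat q\cdot\nabla\tilde p=\int_\omega h\xi p_\Gamma+\int_{z=L}pq_z-\int_{z=0}pq_z .$$
So admissible pairs in $\mathcal H$ belong to $H_\eta$. Taking $p=P_{in}+(P_{out}-P_{in})z/L$ and using $|\Omega_\eta|=\frac12\|h\|_2^2$, we find
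$$F(q)=\int_\omega h\xi p-\int_{\Omega_\eta}q_z\,\partial_zp,\qquad|F(q)|\le C(L)\,|P|\,\|h\|_2\,\|(q,\xi)\|.\tag{5}$$

### A fixed space of parameters

For $g$ on $\omega$, the field
$$\mathcal Eg=\frac{\chi(r)}r\,g\,e_r-\frac{\chi'(r)}r\Big(\int_0^zg\,dz'\Big)e_z$$
is divergence free in $S$. On bounded sets, $\mathcal E$ is bounded from $L^s$ to $L^s$ and from $W^{1,s}$ to $W^{1,s}$.

For $2<b<3$, let $X_b$ be the space of fields in $W^{1,b}(\Omega)$ that satisfy (4) with $\xi=0$. It is separable and does not depend on $\eta$. For $Y=(w,\xi)\in X_b\times V$ define
$$Q_\eta Y=(q,\xi),\qquad\text{where }\ \hat q=w+\mathcal E(h\xi).$$
The map $Q_\eta$ is linear and injective, and its values are admissible. By (3) and (4), its range contains every admissible pair with $q\in W^{1,b+}$ and $\xi\in V$.

If $\eta_n\to\eta$ in $\mathcal G$, then
$$f_n\circ\psi_n\to f\circ\psi\ \text{ in }L^2(\Omega)\quad\Longrightarrow\quad f_n\to f\ \text{ in }L^2(S).\tag{6}$$
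Indeed, $\psi_n\to\psi$ uniformly and $J_n\to J$ boundedly in measure. So the norms of $f_n$ converge, as do their integrals against continuous functions. In particular $Q_{\eta_n}Y\to Q_\eta Y$ in $\mathcal H$.

**Lemma 3.** *(i) An element of $H_\eta$ that is orthogonal to $Q_\eta(X_b\times V)$ is zero.*

*(ii) Let $\eta_n\to\eta$ in $\mathcal G$, and let $U_n\in H_{\eta_n}$ be bounded. If $\langle U_n,Q_{\eta_n}Y\rangle$ converges for a dense set of $Y\in X_b\times V$, then $U_n$ converges weakly to an element of $H_\eta$.*

*Proof.* (i) It suffices to approximate any $(v,\zeta)\in H_\eta$ by admissible pairs in $W^{1,3}\times V$. The pair $(\mathcal E(h\zeta)|_{\Omega_\eta},\zeta)$ is such a limit, because $V$ is dense in $L^2$. Subtracting it, we may assume $\zeta=0$.

Then $v$ is divergence free in $S$. Its reflection is divergence free too: the pairing with $\nabla p$ sees only the odd part of $p$, which vanishes at $z=0,L$. For $\lambda>1$ the field
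$$(\lambda^{-1}v_1,\lambda^{-1}v_2,v_z)(\lambda x_1,\lambda x_2,z)$$
is divergence free and vanishes near the wall. It tends to $v$ in $L^2$ as $\lambda\downarrow1$. Mollifying it with a radial kernel preserves the parities, and so gives smooth admissible pairs with $\xi=0$.

(ii) Weak cluster points lie in $H_\eta$, because $h_n\to h$ uniformly. Any two of them have the same products with all $Q_\eta Y$, so they coincide by (i). ∎

## 3. One estimate

Suppose that $\eta(t)\in\mathcal G$ on $[0,T]$, that $U=(u,\partial_t\eta)\in L^\infty\mathcal H$ is admissible for a.e. $t$, and that $\mathbb Du\in L^2L^2$. Constants may now depend on bounds for these norms, for $T$ and for $\|P\|_{L^2}$.

By (4), $\partial_t\eta$ is the trace of $\delta\chi\,\hat u\cdot e_r/(\delta+\ell)$. Moreover $\partial_t\psi=(\mathcal L\partial_t\eta)e_r$. Lemma 1, (3), the trace theorem and Lemma 2(i) give, for $1<s<2$,
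$$\|\tilde u\|_{W^{1,s}}+\|\partial_t\eta\|_{W^{1-1/s,s}}+\|\partial_t\psi\|_{W^{1,s}}\le C\big(\|u\|_2+\|\mathbb Du\|_2\big).\tag{7}$$
Thus both $\tilde u$ and $\partial_t\psi$ are bounded in
$$\mathcal Z=L^\infty L^2(\Omega)\cap L^2W^{1,2-}(\Omega).$$
By Sobolev's inequality and interpolation, $\mathcal Z\subset L^pL^s$ whenever $2\le p<\infty$ and $\frac2p+\frac3s>\frac32$.

Fix $a\in(2,4]$ and $b\in(2,3)$ with $\frac2a+\frac3b<2$. Define $(p_0,s_0)=(2,4)$ and
$$\frac1{p_1}=\frac12-\frac1a,\quad\frac1{s_1}=\frac56-\frac1b-\epsilon,\qquad\frac2{p_2}=1-\frac1a,\quad\frac2{s_2}=1-\frac1b-\epsilon .$$
For small $\epsilon>0$, all three pairs satisfy $\frac2{p_i}+\frac3{s_i}>\frac32$. Put $A_i=L^{p_i}L^{s_i}(\Omega)$, with duals $A_i'$, and let $A'=A_0'+A_1'+A_2'$.

For $Z\in\mathcal Z$, $f\in L^aW^{1,b-}$ and any coefficient $c$, the Hölder and Sobolev inequalities give
$$cZ\in A_0\cap A_1\cap A_2,\qquad c\,|\nabla Z|\,|f|\in A_1',\qquad c\,|Z|\,|\nabla f|\in A_2',\tag{8}$$
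with the corresponding bounds.

Since $\mathcal L$ smooths, $\psi$ and $\nabla\psi$ are locally Lipschitz in $(t,x)$ inside $\Omega$. So the chain rule applies:
$$\widetilde{\partial_tq}=\partial_t\tilde q-\widetilde{\nabla q}\,\partial_t\psi=B\,\partial_t\hat q+(\partial_tB)\hat q-\widetilde{\nabla q}\,\partial_t\psi.\tag{9}$$
Here $\partial_tB$ is a sum of coefficients times entries of $\nabla\partial_t\psi$. The last two terms of (9) are therefore of the types in (8), with $Z=\partial_t\psi$.

**Lemma 4.** *For $Y(t)=(w(t),\xi(t))\in X_b\times V$,*
$$\int_0^T|\Phi(U;Q_\eta Y)|\,dt\le C\,[Y],$$
*where*
$$[Y]=\|w\|_{L^aW^{1,b}}+\|\partial_tw\|_{A'}+\|\xi\|_{L^4W^{1,4}}+\|\partial_t\xi\|_{L^2L^2}.$$
*The same constant works on every subinterval.*

*Proof.* The space $W^{1,4}(\omega)$ is an algebra contained in $L^\infty$. So $[Y]$ controls $\mathcal E(h\xi)$ in $L^4W^{1,4}\cap H^1L^2$. Hence it controls $\hat q$ and $\tilde q$ in $L^aW^{1,b-}$, and $\partial_t\hat q$ in $A'$.

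Transform the volume integrals to $\Omega$. The convective terms and $u\cdot\partial_tq$ are bounded by (8) and (9). The viscous term is bounded because $a,b>2$. For the wall terms use
$$u_\Gamma\in L^2L^{4-},\qquad q_\Gamma\in L^2L^{4+},\qquad\partial_t\eta\in L^\infty L^2,\qquad N\in L^\infty L^{\infty-}.$$
For $F$ use (5). ∎

We also note the embedding
$$\Xi\subset C([0,T];H^1)\cap L^4W^{1,4}.\tag{10}$$
It follows from $\frac d{dt}\|\nabla\xi\|_2^2=-2\int\partial_t\xi\,\Delta\xi$ and Ladyzhenskaya's inequality.

## 4. Proof of the theorem

In this section $K(\eta)=\frac12\int|\nabla^2\eta|^2$. Except in one marked sentence, we use only that $K\ge0$ is a continuous, weakly lower semicontinuous polynomial on $V$ with
$$\|\eta\|_{W^{1,4}}^2\le C(1+K(\eta)),\qquad\|\eta\|_{H^2}^2\le C_\delta(1+K(\eta))\ \text{ if }h\ge\delta.\tag{11}$$
By (5) and (11), $|F(u)|\le C_1|P|(1+E)$, where $C_1$ does not depend on $\delta$ or $M$. Choose
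$$\delta=\tfrac13\min(R+\eta_0),\qquad\bar E=(2+E(0))\exp\Big(C_1\int_0^1|P|\Big),\qquad M^2=1+C_\delta\bar E .$$

### Step 1. The ODE

Choose increasing finite-dimensional spaces $V_n\subset C_c^\infty(\omega)$ and $W_n\subset\bigcup_bX_b$. We require that $\bigcup V_n$ is dense in $V$, and that $\bigcup W_n$ contains a dense subset of $X_b$ for each rational $b\in(2,3)$. Put $\mathcal Y_n=W_n\times V_n$ and $\mathcal Y=\bigcup\mathcal Y_n$.

We seek $\eta_n(t)\in V_n$ and $Y_n(t)=(w_n,\partial_t\eta_n)\in\mathcal Y_n$ such that $U_n=(u_n,\partial_t\eta_n)=Q_{\eta_n}Y_n$ satisfies
$$\frac d{dt}\langle U_n,Q_{\eta_n}Y\rangle+K'(\eta_n)\xi=\Phi(U_n;Q_{\eta_n}Y)\qquad\text{for all }Y=(w,\xi)\in\mathcal Y_n.\tag{12}$$
Take $\eta_n(0)\to\eta_0$ in $V$, and let $U_n(0)$ be the orthogonal projection of $U_0$ onto $Q_{\eta_n(0)}\mathcal Y_n$. Then $\limsup E_n(0)\le E(0)$. We consider only large $n$.

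In a basis of $\mathcal Y_n$, the matrix multiplying $Y_n'$ in (12) is a Gram matrix. It is invertible because $Q_{\eta_n}$ is injective. This matrix and all other terms are smooth in $(\eta_n,Y_n)$ while $h_n>\delta$ and $\|\eta_n\|_{H^2}<M$, and $P(t)$ enters affinely. Carathéodory's theorem gives a local solution.

By the product rule, (12) also holds for absolutely continuous $Y(t)\in\mathcal Y_n$. Take $Y=Y_n$. The convective terms cancel. The wall is smooth, and Reynolds' formula reads
$$\frac12\frac d{dt}\int_{\Omega_{\eta_n}}|u_n|^2=\int_{\Omega_{\eta_n}}u_n\cdot\partial_tu_n+\frac12\int_\omega|(u_n)_\Gamma|^2h_n\partial_t\eta_n .$$
Therefore
$$E_n'+\mathcal D_n=F(u_n).\tag{13}$$
For $t\le1$, Gronwall's lemma gives $1+E_n\le\bar E$. Hence $\|\eta_n\|_{H^2}^2\le M^2-1$ and $\int\mathcal D_n\le C$. So the solution continues until $t=1$ or until $\min h_n=\delta$.

In the second case, extend $\eta_n$ as a constant in time up to $t=1$. The $\eta_n$ are bounded in $L^\infty V\cap W^{1,\infty}L^2$, so a subsequence converges uniformly to some $\eta$. Let $T>0$ be the first time at which $\min h=2\delta$, or $T=1$ if there is none. For large $n$ we have $h_n>\delta$ on $[0,T]$. Thus (12) holds on $[0,T]$, and Section 3 applies uniformly in $n$.

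### Step 2. Compactness

Fix $Y\in\mathcal Y$. By (12) and Lemma 4 with $a=4$, the functions $t\mapsto\langle U_n,Q_{\eta_n}Y\rangle$ are bounded in $C^{1/4}[0,T]$. Along a diagonal subsequence they converge uniformly for every $Y\in\mathcal Y$. Lemma 3(ii) gives
$$U_n(t)\rightharpoonup U(t)\in H_{\eta(t)}\qquad\text{for every }t\in[0,T].$$
The second component of $U$ is $\partial_t\eta$, and we call the first $u$. Each function $\langle U,Q_\eta Y\rangle$ is continuous and starts at $\langle U_0,Q_{\eta_0}Y\rangle$. By Lemma 3 again, $U$ is weakly continuous and $U(0)=U_0$.

Now put
$$e_n(t)=\|\tilde u_n(t)-\tilde u(t)\|_2^2+\|\partial_t\eta_n(t)-\partial_t\eta(t)\|_2^2\le C,$$
and for fixed $k$ let $I_n=\{t:\|\mathbb Du_n(t)\|_2\le k\}$.

Fix $t$. By (7) with $s>3/2$ and Rellich's theorem, the pairs $(\tilde u_n(t),\partial_t\eta_n(t))$ for which $t\in I_n$ form a precompact set in $L^2\times L^2$. By (6), their only possible cluster point is $(\tilde u(t),\partial_t\eta(t))$. Hence $1_{I_n}e_n\to0$ pointwise.

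Chebyshev's inequality gives $|[0,T]\setminus I_n|\le C/k^2$. By dominated convergence, $\limsup\int_0^Te_n\le C/k^2$. Letting $k\to\infty$, we obtain
$$\tilde u_n\to\tilde u,\qquad\partial_t\eta_n\to\partial_t\eta\qquad\text{in }L^2L^2.\tag{14}$$

### Step 3. The limit

Fix $Y=(w,\xi)\in\mathcal Y$ with $w\in X_b$, take $a=4$, and write $Q_{\eta_n}Y=(q_n,\xi)$. The following quantities converge strongly to their counterparts for $(u,\eta)$:

- $\tilde u_n$ and $\partial_t\psi_n$ in $A_1\cap A_2$, by (14), Lemma 2(i) and interpolation with the bound in $\mathcal Z$;
- all coefficients, and $N_n$, in $L^\infty L^{\infty-}$;
- $\hat q_n$ and $\tilde q_n$ in $L^\infty W^{1,b-}$, and hence $(q_n)_\Gamma$ in $L^\infty L^{4+}$;
- $\partial_t\eta_n$ and $\partial_t\hat q_n=\mathcal E(\xi\,\partial_t\eta_n)$ in $L^2L^2$.

By (7) and the energy bound, the following converge weakly:

- $\nabla\tilde u_n$ and $\nabla\partial_t\psi_n$ in $L^2L^{2-}$;
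- $\widetilde{\mathbb Du_n}$ in $L^2L^2$;
- $(u_n)_\Gamma$ in $L^2L^{4-}$.

Write $\Phi(U_n;Q_{\eta_n}Y)$ on $\Omega$ and $\omega$, using (5) and (9). Each term contains at most one factor from the second list. So its time integral converges, by the Hölder inequalities of Lemma 4. *The elastic term converges because $K'$ is linear and $\eta_n\rightharpoonup\eta$ in $L^2V$.* Thus (1) holds for $Q=Q_\eta Y$ with $Y\in\mathcal Y$.

Since $\hat u_n\rightharpoonup\hat u$ in $L^2W^{1,2-}$, the conditions (4) pass to the limit. This proves (a).

For (c), integrate (13) and use weak lower semicontinuity. The forcing term converges by (5). The dissipation is the sum of the squared $L^2$ norms of the weakly convergent fields
$$\sqrt{J_n}\,\widetilde{\mathbb Du_n}\qquad\text{and}\qquad\sqrt{|N_n|/\alpha}\,\big((u_n)_\Gamma-\partial_t\eta_ne_r\big).$$

### Step 4. All test pairs

Let $Q=(q,\xi)$ be a test pair. Lowering the exponents in (2), we may assume that $a\le4$, that $b<3$ is rational, and that $\nabla q\in L^aL^{b+}$. The chain rule, Poincaré's inequality on $\Omega$ and (3) give $\tilde q,\hat q\in L^aW^{1,b}$. Solving (9) for $\partial_t\hat q$ and using (8), we get $\partial_t\hat q\in A'$. By (4) and (10),
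$$Q=Q_\eta Y,\qquad Y=(\hat q-\mathcal E(h\xi),\xi)\in L^aX_b\times\Xi,\qquad[Y]<\infty .$$

The parameter $Y$ takes values in a fixed space. Extend it evenly across $t=0$ and $t=T$, and mollify in time. All exponents are finite, so the results converge to $Y$ in the norm $[Y]+\|\xi\|_{L^2V}$. They lie in $C^1([0,T];X_b\times V)$, where finite sums $\sum\varphi_j(t)Y^j$ with $\varphi_j\in C^1$ and $Y^j\in\mathcal Y\cap(X_b\times V)$ are dense.

Equation (1) holds for these sums by Step 3 and the product rule. By Lemma 4 it holds for $Q$ in distributions on $(0,T)$, with $\Phi(U;Q)-K'(\eta)\xi\in L^1$.

It remains to check that $\langle U,Q\rangle$ is continuous on $[0,T]$. We have $\tilde q\in\mathcal Z$, and $\partial_t\tilde q\in A'$ by (9). By (8), the function
$$\partial_t(J|\tilde q|^2)=\partial_tJ\,|\tilde q|^2+2J\tilde q\cdot\partial_t\tilde q$$
is integrable. So both $\tilde q$ and $J|\tilde q|^2$ are continuous in time with values in $L^1(\Omega)$. Since $J\ge\frac12$, Vitali's theorem makes $\tilde q$ continuous in $L^2(\Omega)$. By (6), $Q\in C([0,T];\mathcal H)$. As $U$ is weakly continuous, (b) follows.

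### Step 5. Continuation

We have a solution on $[0,T]$, where either $T=1$ or $\min h(T)=\frac23\min h(0)$. Since $U(T)\in H_{\eta(T)}$, we can restart at $T$ and repeat. Statements (b) and (c) add over consecutive intervals.

Let $T_*$ be the total length of these intervals. If $T_*<\infty$, all but finitely many steps multiply $\min h$ by $\frac23$. By (c) and Gronwall's lemma, $E$ is bounded on $[0,T_*)$. By (11), $\eta$ is then bounded in $W^{1,4}$ and Lipschitz in time with values in $L^2$, so it is uniformly continuous. Hence $\min h(t)\to0$ as $t\uparrow T_*$. ∎

## 5. Nonlinear Koiter shells

The energy of [MR, §5] is
$$K(\eta)=\int_\omega\big(c_1\,\mathcal A\mathbb G:\mathbb G+c_2\,\mathcal A\mathbb R^\sharp:\mathbb R^\sharp\big),$$
with $c_1,c_2>0$ and a positive definite elasticity tensor $\mathcal A$. We need two facts about the strain tensors, both visible from their formulas:

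- $\mathbb G$ and $\mathbb R^\sharp-\frac hR\nabla^2\eta$ are quadratic polynomials in $(\eta,\nabla\eta)$;
- $\operatorname{tr}\mathbb G\ge h^2+|\nabla\eta|^2-R^2$.

They give $\|\eta\|_{W^{1,4}}^4+\|h\nabla^2\eta\|_2^2\le C(1+K)$, and hence (11). They also let us write
$$K=\tfrac12\|\Sigma(\eta)\|_2^2,\qquad\Sigma(\eta)=h\,\Lambda\nabla^2\eta+\pi(\eta,\nabla\eta),$$
where $\Lambda$ is linear and injective and $\pi$ is a quadratic polynomial. The map $\Sigma:V\to L^2$ is sequentially weakly continuous, so $K$ is weakly lower semicontinuous.

Only the italicized sentence in Step 3 needs replacing. Since $K'$ is Lipschitz on bounded sets, it suffices to show that $\eta_n\to\eta$ in $L^2V$. Following an idea of [MR, §4.4], we test with the displacement.

By mollification in time and density, choose $\bar\eta_n\in C^1([0,T];V_n)$ with $\bar\eta_n\to\eta$ in $\Xi$. Put $\xi_n=\eta_n-\bar\eta_n$. By (10), (14) and the uniform convergence of $\eta_n$ in $\mathcal G$,
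$$[(0,\xi_n)]\to0,\qquad\sup_t\|\xi_n\|_{H^1}\to0,\qquad\xi_n\rightharpoonup0\ \text{ in }L^2V .$$
Use $Y=(0,\xi_n)$ in (12) and integrate. The terms at $t=0,T$ are at most $C\sup_t\|\xi_n\|_{L^3}$, by (3). So Lemma 4 gives
$$\int_0^TK'(\eta_n)\xi_n\,dt\to0 .$$

Let $\Theta_n=h_n\Lambda\nabla^2\xi_n$, which tends weakly to $0$ in $L^2L^2$. We have $\|\Sigma'(\eta_n)\xi_n-\Theta_n\|_2\le C\|\xi_n\|_{W^{1,4}}$, so $\iint\Sigma(\eta_n)\cdot\Theta_n\to0$. Moreover
$$\Sigma(\eta_n)-\Theta_n=h_n\Lambda\nabla^2\bar\eta_n+\pi(\eta_n,\nabla\eta_n)$$
converges strongly in $L^2L^2$. Therefore $\iint|\Theta_n|^2\to0$. Since $h_n\ge\delta$, we conclude that $\eta_n\to\eta$ in $L^2V$. ∎

## Appendix. Why test pairs need extra integrability

This example is not used in the proof. It gives an admissible $(u,\partial_t\eta)$ with bounded energy and integrable dissipation, and an admissible $(q,0)$ with $q\in L^\infty L^2\cap L^2H^1$ and $\partial_tq=0$, whose convective term is not integrable in time.

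Fix nonzero bump functions $0\le\beta\in C_c^\infty(\mathbb R^2)$ and $0\le\lambda\in C_c^\infty(0,1)$, with $\lambda=1$ on the middle third. Fix also $0\ne f\in C_c^\infty(\{(\sigma,\sigma'):0<\sigma<\sigma'<\max\beta\})$. Put $\beta_\epsilon=\beta((y-y_0)/\epsilon)$ with $y_0\in\omega$. On a time interval of length $\tau=\epsilon^{7/4}$ let
$$\eta=\epsilon\,\lambda(t/\tau)\beta_\epsilon,\qquad q=\epsilon^{-1/3}f\Big(\frac{r-R}\epsilon,\beta_\epsilon\Big)\nabla r\times\nabla\beta_\epsilon .$$
The field $q$ is divergence free and is tangent to the wall at all times. Near both ends of the time interval it vanishes in the fluid domain. It has size $\epsilon^{-4/3}$ and varies on the length scale $\epsilon$. After rescaling, it converges smoothly to a nonzero compactly supported field $q_*$.

Choose a smooth solenoidal $v_*$, supported in a small ball where $\mathbb Dq_*\neq0$, with $\int v_*\otimes v_*:\mathbb Dq_*\ne0$. An oscillating field nearly parallel to an eigenvector with nonzero eigenvalue will do. Let $v$ be $v_*$ rescaled like $q$ and switched on during the middle third of the interval. Put $u=v+\mathcal E(h\partial_t\eta)$. The second summand has size $O(\epsilon^{-3/4})$, so it is of lower order.

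The energy and $\|q\|_2$ are bounded independently of $\epsilon$, and $u$ does not slip. By scaling,
$$\iint\big(|\nabla u|^2+|\nabla q|^2\big)\le C\epsilon^{1/12},\qquad\Big|\iint\big[(u\cdot\nabla)u\cdot q-(u\cdot\nabla)q\cdot u\big]\Big|\ge c\,\epsilon^{-1/4}.$$
Placing these intervals one after another, with $\epsilon=2^{-j}$ for all large $j$, gives the example.
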